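\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\sq}{\mathfrak q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The Levine--Weinberger inequality on domains of revolution]{The Levine--Weinberger eigenvalue inequality on domains of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a convex domain in $\R^d$ the $(k+d)$-th Neumann eigenvalue of the Laplacian is at most the $k$-th Dirichlet eigenvalue, and it is conjectured that convexity is not needed. We prove this inequality, in strict form and for every $k$, on all bounded Lipschitz domains of revolution in every dimension $d \geq 3$. Nothing is assumed about the curvature of the boundary or the topology of the domain. For $d = 3$ the index shift is optimal.
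\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^d$, $d \geq 2$, be a bounded, connected Lipschitz domain. We enumerate the eigenvalues of the Neumann Laplacian $- \Delta_{\rm N}$ on $\Omega$ as
\begin{align*}
 0 = \mu_1 < \mu_2 \leq \mu_3 \leq \dots
\end{align*}
and those of the Dirichlet Laplacian $- \Delta_{\rm D}$ as
\begin{align*}
 0 < \lambda_1 < \lambda_2 \leq \lambda_3 \leq \dots,
\end{align*}
repeating each according to its multiplicity. We call $\Omega$ a \emph{domain of revolution} if it is invariant under all rotations which fix a given line pointwise. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d \geq 3$ and let $\Omega \subset \R^d$ be a bounded Lipschitz domain of revolution. Then
\begin{align}\label{eq:mainIneq}
 \mu_{k + d} < \lambda_k \quad \text{for every}~k \in \N.
\end{align}
\end{theorem}

The meridian section of $\Omega$ is arbitrary, so that solid tori, dumbbells, corrugated bodies and bodies with cavities are covered. For $d = 3$ the shift cannot be increased; see Remark~\ref{rem:sharp}.

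For sufficiently smooth convex domains, \eqref{eq:mainIneq} was proved by Payne \cite{P55} in the plane and by Levine and Weinberger \cite{LW86} in all dimensions. It is conjectured that $\mu_{k + d} \leq \lambda_k$ holds on every bounded domain; see \cite{BLP09} and \cite[Conjecture 3.2.42]{LMP}. Without geometric assumptions one has the inequality $\mu_{k + 1} < \lambda_k$ of Friedlander \cite{F91} and Filonov \cite{F04}. Rohleder proved the conjecture for simply connected planar domains \cite{R25} and recently showed that the inequality is always strict there \cite{R26}. His argument uses that the spectrum of a certain vector Laplacian consists of Neumann and Dirichlet eigenvalues, which is particular to two dimensions.

Further results for non-convex domains concern special ranges of $k$ or $d$. The inequality $\mu_3 < \lambda_1$ is due to Tang and Zhang \cite{TZ26} for $d = 2$ and to Filonov \cite{F26b} for $d \geq 3$. Shifts which become large as $k \to \infty$, in a way that depends on the domain, were obtained by Safarov and Filonov \cite{SF10} and by Freitas and Gama \cite{FG}. Filonov \cite{F26a} found shifts that are exponentially large as $d \to \infty$, for $k = 1, 2$ on all domains and for all $k$ on domains contained in a sufficiently narrow slab. These results do not yield \eqref{eq:mainIneq} for a general solid of revolution in $\R^3$.

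Theorem~\ref{thm:main} is the case $s = 1$, $n_0 = 1$ of the next statement. Here we decompose
\begin{align}\label{eq:blocks}
 \R^d = \R^{n_1} \times \dots \times \R^{n_s} \times \R^{n_0}, \qquad s \geq 1, \quad n_1, \dots, n_s \geq 2, \quad n_0 \geq 0.
\end{align}

\begin{theorem}\label{thm:blocks}
Let $d \geq 3$ and let $\Omega \subset \R^d$ be a bounded Lipschitz domain which is invariant under $SO (n_1) \times \dots \times SO (n_s)$, acting on the first $s$ factors in \eqref{eq:blocks}. Then
\begin{align*}
 \mu_{k + \sigma} < \lambda_k \quad \text{for every}~k \in \N, \quad \text{where} \quad \sigma = n_1 + \dots + n_s + \min \{n_0, 1\}.
\end{align*}
In particular, \eqref{eq:mainIneq} holds if $n_0 \leq 1$.
\end{theorem}

Thus the conjecture is also true whenever the symmetry group of $\Omega$ contains a maximal torus of $SO (d)$, for instance for Reinhardt domains in $\C^s$. If only finitely many eigenvalues are of interest, a finite symmetry suffices.

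\begin{theorem}\label{thm:finite}
Let $\Omega \subset \R^3$ be a bounded Lipschitz domain which is invariant under a rotation by the angle $2 \pi / N$, where $N \geq 3$ is an integer. Then $\mu_{k + 3} < \lambda_k$ holds for $k = 1, \dots, N - 2$.
\end{theorem}

Like the proofs in \cite{P55,LW86}, ours starts from a derivative of a Dirichlet eigenfunction. There the derivative is itself a trial function, which produces boundary integrals involving the curvature. Here we apply to it Fourier multipliers in the whole space and show that at least one of the resulting functions has Neumann Rayleigh quotient below $\lambda_k$. This is Proposition~\ref{prop:mainStep}; no boundary integral appears in it. We apply it to the largest angular degree which occurs among the Dirichlet eigenfunctions up to $\lambda_k$ and obtain Neumann eigenfunctions of the next degree. They are orthogonal to the trial space of Friedlander and Filonov and can therefore be added to it. It is for this orthogonality that symmetry is essential, and we do not settle the conjecture for domains without symmetry.

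\section{Preliminaries}

This section fixes the notation and recalls the plane wave argument and the facts on spherical harmonics that we need. All functions are complex-valued. Functions in $H_0^1 (\Omega)$ are extended by zero to $\R^d$, and $\hat u$ denotes the unitary Fourier transform of $u \in L^2 (\R^d)$.

For a fixed $\lambda > 0$ we consider the sesquilinear form
\begin{align*}
 \sq [u, v] = \int_\Omega \left( \nabla u \cdot \overline{\nabla v} - \lambda u \overline{v} \right), \qquad u, v \in H^1 (\Omega),
\end{align*}
and write $\sq [u] = \sq [u, u]$. If $u$ is defined on all of $\R^d$, then $\sq [u]$ refers to its restriction to $\Omega$. Let $\Pi$ be the spectral projection of $- \Delta_{\rm N}$ for the interval $[0, \lambda)$, so that
\begin{align}\label{eq:count}
 \mu_p < \lambda \quad \Longleftrightarrow \quad \dim \ran \Pi \geq p.
\end{align}
By the spectral theorem, each $u \in H^1 (\Omega)$ satisfies
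\begin{align}\label{eq:positive}
 \Pi u = 0 \quad \Longrightarrow \quad \sq [u] \geq 0,~\text{with equality only if}~u \in \ker (- \Delta_{\rm N} - \lambda).
\end{align}

The following lemma is Filonov's version \cite{F04} of Friedlander's argument \cite{F91}. In \cite{F04} the direction of the plane wave is chosen suitably. We have to prescribe it, and therefore include the proof.

\begin{lemma}\label{lem:planeWave}
Let $V$ be spanned by Dirichlet eigenfunctions whose eigenvalues are at most $\lambda$. Let $e_\omega (x) = e^{i \omega \cdot x}$, where $\omega \in \R^d$ and $|\omega|^2 = \lambda$. Then the mapping
\begin{align*}
 V \times \C \to \ran \Pi, \qquad (v, c) \mapsto \Pi (v + c e_\omega),
\end{align*}
is injective.
\end{lemma}

\begin{proof}
For each $\omega' \in \R^d$ with $|\omega'|^2 = \lambda$, integration by parts and a direct computation give
\begin{align}\label{eq:waves}
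 \sq [v, e_{\omega'}] = 0, \quad v \in V, \qquad \text{and} \qquad \sq [e_\omega, e_{\omega'}] = (\omega \cdot \omega' - \lambda) \int_\Omega e^{i (\omega - \omega') \cdot x} \, d x.
\end{align}
Let $u = v + c e_\omega$ satisfy $\Pi u = 0$. Choosing $\omega' = \omega$ we find $\sq [u] = \sq [v] \leq 0$. By \eqref{eq:positive}, $u \in \ker (- \Delta_{\rm N} - \lambda)$, that is, $\sq [u, w] = 0$ for all $w \in H^1 (\Omega)$. Now take $w = e_{\omega'}$ with $\omega' \neq \omega$ so close to $\omega$ that the integral in \eqref{eq:waves} is non-zero. As $\omega \cdot \omega' < \lambda$, this yields $c = 0$. Hence $\sq [v, w] = 0$ for all $w \in H^1 (\R^d)$, and the zero extension of $v$ solves $- \Delta v = \lambda v$ in $\R^d$. Then $\hat v \in L^2 (\R^d)$ is supported on a sphere, so $v = 0$.
\end{proof}

For $n \geq 2$ and $\ell \in \N_0$ let $\cH_\ell^n$ be the space of harmonic polynomials on $\R^n$ which are homogeneous of degree $\ell$. We refer to \cite[Chapter IV]{SW} for background. These spaces are irreducible, pairwise inequivalent representations of $O (n)$, and $L^2 (S^{n - 1})$ is the orthogonal sum of their restrictions to the unit sphere. The space $\cH_\ell^n$ contains the polynomial $y \mapsto (y_1 + i y_2)^\ell$, and
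\begin{align}\label{eq:dim}
 h_n (\ell) := \dim \cH_\ell^n = \binom{n + \ell - 2}{n - 2} + \binom{n + \ell - 3}{n - 2} \geq n \qquad \text{for}~\ell \geq 1.
\end{align}
We also use the Hecke--Bochner identity in the following form. For a fixed $p \in \cH_\ell^n$, the Fourier transform maps the space of all functions in $L^2 (\R^n \times \R^{d - n})$ of the form $p (y) g (|y|, z)$ onto itself.

Now let $\Omega$ be as in Theorem~\ref{thm:blocks} and write $x = (x^1, \dots, x^s, x^0)$ according to \eqref{eq:blocks}. Since $SO (n)$ and $O (n)$ have the same orbits for $n \geq 2$, the domain $\Omega$ is invariant under $G = O (n_1) \times \dots \times O (n_s)$. Expansion in spherical harmonics gives the orthogonal decomposition
\begin{align}\label{eq:sectors}
 L^2 (\Omega) = \bigoplus_{\bl \in \N_0^s} \cX_{\bl},
\end{align}
where, for $\bl = (\ell_1, \dots, \ell_s)$, the space $\cX_{\bl}$ is spanned by the square-integrable functions
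\begin{align}\label{eq:product}
 p_1 (x^1) \cdots p_s (x^s) \, g \big( |x^1|, \dots, |x^s|, x^0 \big), \qquad p_j \in \cH_{\ell_j}^{n_j}.
\end{align}
This space is the isotypic component of the irreducible representation $\cH_{\ell_1}^{n_1} \otimes \dots \otimes \cH_{\ell_s}^{n_s}$ of $G$. Schur's lemma therefore has the following consequences.
\begin{enumerate}
 \item[(a)] The projection $\Pi$, which commutes with $G$, maps each $\cX_{\bl}$ into itself.
 \item[(b)] Each finite-dimensional $G$-invariant subspace $U \subset L^2 (\Omega)$ is the sum of the spaces $U \cap \cX_{\bl}$. If $U \cap \cX_{\bl} \neq \{0\}$, then there exists $g \neq 0$ such that $U$ contains the functions \eqref{eq:product} for all choices of $p_1, \dots, p_s$. In that case $\dim (U \cap \cX_{\bl}) \geq \prod_j h_{n_j} (\ell_j)$.
\end{enumerate}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:finite}}

We begin with a lemma and a proposition which are valid on every bounded Lipschitz domain. For a fixed $n$ with $1 \leq n < d$ we write
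\begin{align*}
 x = (y, z) \in \R^n \times \R^{d - n}
\end{align*}
and denote the corresponding Fourier variables by $(\eta, \zeta)$. Integrals without a specified domain are taken over $\R^d$.

The lemma says that if $\sq$ is non-negative on a function and on all its $z$-derivatives, then the $z$-derivatives can be eliminated from the resulting inequalities.

\begin{lemma}\label{lem:iteration}
Let $u \in L^2 (\R^d)$ be such that $\hat u$ vanishes outside a compact subset of $\{ (\eta, \zeta) : |\zeta|^2 < \lambda \}$. If $\sq [\partial_z^\alpha u] \geq 0$ for all multi-indices $\alpha \in \N_0^{d - n}$, then
\begin{align}\label{eq:iteration}
 \int_\Omega |u|^2 \leq \int \frac{|\eta|^2}{\lambda - |\zeta|^2} \, |\hat u|^2.
\end{align}
\end{lemma}

\begin{proof}
All derivatives of $u$ belong to $L^2 (\R^d)$. For $r \in \N_0$ put
\begin{align*}
 a_r = \lambda^{- r} \sum_{j_1, \dots, j_r = 1}^{d - n} \int_\Omega \big| \partial_{z_{j_1}} \cdots \partial_{z_{j_r}} u \big|^2;
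\end{align*}
in particular, $a_0 = \int_\Omega |u|^2$. Each function $w = \partial_{z_{j_1}} \cdots \partial_{z_{j_r}} u$ satisfies $\sq [w] \geq 0$ and hence
\begin{align*}
 \lambda \int_\Omega |w|^2 \leq \int_{\R^d} |\nabla_y w|^2 + \int_\Omega |\nabla_z w|^2.
\end{align*}
Note that the domain of integration has been enlarged only in the first term on the right. We sum over $j_1, \dots, j_r$, divide by $\lambda^{r + 1}$ and apply Plancherel's theorem to obtain
\begin{align}\label{eq:recursion}
 a_r \leq \frac{1}{\lambda} \int |\eta|^2 \left( \frac{|\zeta|^2}{\lambda} \right)^r |\hat u|^2 + a_{r + 1}.
\end{align}
Moreover, the assumption on the support of $\hat u$ gives
\begin{align*}
 a_r \leq \int \left( \frac{|\zeta|^2}{\lambda} \right)^r |\hat u|^2 \to 0 \qquad \text{as}~r \to \infty.
\end{align*}
Adding the inequalities \eqref{eq:recursion} and summing the geometric series leads to \eqref{eq:iteration}.
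\end{proof}

The next proposition is the source of the additional Neumann eigenvalues.

\begin{proposition}\label{prop:mainStep}
Let $\varphi \in H_0^1 (\Omega) \setminus \{0\}$ satisfy $\sq [\varphi] \leq 0$, let $b \in \C^n$ and put $f = \sum_{j = 1}^n b_j \partial_{y_j} \varphi$. Assume that there is a constant $\gamma > 0$ such that
\begin{align}\label{eq:balance}
 \int F (|\eta|, \zeta) \, |\hat f|^2 = \gamma \int F (|\eta|, \zeta) \, |\eta|^2 |\hat \varphi|^2
\end{align}
holds for all Borel functions $F \geq 0$. Then there exists a bounded Borel function $m$ with compact support such that the function $u$ given by
\begin{align}\label{eq:multiplier}
 \hat u (\eta, \zeta) = m (|\eta|, \zeta) \, \hat f (\eta, \zeta)
\end{align}
satisfies $\sq [u] < 0$.
\end{proposition}

\begin{proof}
Suppose to the contrary that $\sq [u] \geq 0$ for all $u$ of the form \eqref{eq:multiplier}. This class of functions is invariant under differentiation with respect to $z$.

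{\bf Step 1.} We show that
\begin{align}\label{eq:dual}
 \int \frac{(\lambda - |\zeta|^2)_+}{|\eta|^2} \, |\hat f|^2 \leq \int |\hat f|^2,
\end{align}
where $t_+ = \max \{t, 0\}$. For small $\varepsilon > 0$ let
\begin{align*}
 K_\varepsilon = \left\{ (\eta, \zeta) : \varepsilon \leq |\eta| \leq 1 / \varepsilon,~|\zeta|^2 \leq \lambda - \varepsilon \right\}, \qquad I_\varepsilon = \int_{K_\varepsilon} \frac{\lambda - |\zeta|^2}{|\eta|^2} \, |\hat f|^2 < \infty.
\end{align*}
Define $u$ by
\begin{align*}
 \hat u = \frac{\lambda - |\zeta|^2}{|\eta|^2} \, \hat f \quad \text{on}~K_\varepsilon, \qquad \hat u = 0 \quad \text{elsewhere}.
\end{align*}
Then $u$ is of the form \eqref{eq:multiplier}, so Lemma~\ref{lem:iteration} applies and gives $\int_\Omega |u|^2 \leq I_\varepsilon$. Since $\varphi \in H_0^1 (\Omega)$, the function $f$ belongs to $L^2 (\R^d)$ and vanishes almost everywhere outside $\Omega$. Plancherel's theorem and the Cauchy--Schwarz inequality thus yield
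\begin{align*}
 I_\varepsilon = \int \hat u \, \overline{\hat f} = \int_\Omega u \overline{f} \leq I_\varepsilon^{1/2} \left( \int |\hat f|^2 \right)^{1/2}.
\end{align*}
Hence $I_\varepsilon \leq \int |\hat f|^2$, and \eqref{eq:dual} follows by monotone convergence as $\varepsilon \to 0$.

{\bf Step 2.} We apply \eqref{eq:balance} to both sides of \eqref{eq:dual}. The constant $\gamma$ cancels and we get
\begin{align*}
 \int (\lambda - |\zeta|^2)_+ \, |\hat \varphi|^2 \leq \int |\eta|^2 |\hat \varphi|^2.
\end{align*}
On the other hand, the assumption $\sq [\varphi] \leq 0$ reads
\begin{align*}
 \int |\eta|^2 |\hat \varphi|^2 \leq \int (\lambda - |\zeta|^2) \, |\hat \varphi|^2.
\end{align*}
Together these two inequalities give
\begin{align*}
 \int (|\zeta|^2 - \lambda)_+ \, |\hat \varphi|^2 \leq 0.
\end{align*}
Therefore $\hat \varphi$ vanishes on the open set $\{ |\zeta|^2 > \lambda \}$, which is non-empty because $n < d$. As $\varphi$ has compact support, $\hat \varphi$ is real-analytic. It follows that $\varphi = 0$, a contradiction.
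\end{proof}

We first treat three dimensions, where no spherical harmonics are needed. A domain of revolution satisfies the assumption of Theorem~\ref{thm:finite} for every $N$, so the following proof already establishes Theorem~\ref{thm:main} for $d = 3$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix $k \leq N - 2$ and put $\lambda = \lambda_k$. We choose coordinates $(y, z) \in \R^2 \times \R$ in which the given rotation $R$ multiplies $y_1 + i y_2$ by $e^{2 \pi i / N}$ and leaves $z$ unchanged. Then $L^2 (\Omega)$ is the orthogonal sum of the spaces
\begin{align*}
 \cY_j = \left\{ u \in L^2 (\Omega) : u \circ R = e^{2 \pi i j / N} u \right\}, \qquad j \in \Z / N \Z,
\end{align*}
each of which reduces both Laplacians. We may thus choose orthonormal Dirichlet eigenfunctions $\varphi_1, \dots, \varphi_k$ for $\lambda_1, \dots, \lambda_k$ such that each of them lies in one of the $\cY_j$. Let $V$ be their span and let $J$ be the set of those $j$ which occur. Then $J$ has at most $N - 2$ elements, and $0 \in J$ because $\varphi_1$ is a multiple of a positive function.

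The plane wave $e^{i \sqrt{\lambda} z}$ belongs to $\cY_0$. Lemma~\ref{lem:planeWave} therefore implies
\begin{align}\label{eq:occupied}
 \sum_{j \in J} \dim (\ran \Pi \cap \cY_j) \geq k + 1.
\end{align}

Now let $j \in J$ and let $\varphi \in \cY_j$ be one of the chosen eigenfunctions, so that $\sq [\varphi] \leq 0$. For either choice of sign, the function $f = (\partial_{y_1} \pm i \partial_{y_2}) \varphi$ satisfies
\begin{align*}
 f \circ R = e^{2 \pi i (j \pm 1) / N} f \qquad \text{and} \qquad |\hat f| = |\eta| \, |\hat \varphi|.
\end{align*}
In particular, \eqref{eq:balance} holds with $n = 2$ and $\gamma = 1$. Proposition~\ref{prop:mainStep} provides a function $u$ of the form \eqref{eq:multiplier} with $\sq [u] < 0$. The multiplier in \eqref{eq:multiplier} commutes with $R$, and thus $u |_\Omega \in \cY_{j \pm 1}$. By \eqref{eq:positive} we have $\Pi (u |_\Omega) \neq 0$. Hence
\begin{align}\label{eq:neighbors}
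 \ran \Pi \cap \cY_{j \pm 1} \neq \{0\} \qquad \text{for all}~j \in J.
\end{align}

Represent the elements of $\Z / N \Z$ outside $J$ by integers in $\{1, \dots, N - 1\}$. There are at least two of them, so the smallest one, $j'$, differs from the largest one, $j''$. Both $j' - 1$ and $j'' + 1$ belong to $J$ modulo $N$. By \eqref{eq:neighbors}, $\ran \Pi$ has a non-trivial intersection with each of $\cY_{j'}$ and $\cY_{j''}$. Together with \eqref{eq:occupied} this gives $\dim \ran \Pi \geq k + 3$, and the assertion follows from \eqref{eq:count}.
\end{proof}

In higher dimensions each new Neumann eigenvalue comes with a multiplicity, and this accounts for the shift by $d$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:blocks}]
It suffices to prove Theorem~\ref{thm:blocks}. We may assume that $n_j < d$ for all $j$. Indeed, if $n_1 = d$, then the hypothesis also holds with $n_1 = d - 1 \geq 2$ and $n_0 = 1$, and $\sigma$ is the same.

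Fix $k$, put $\lambda = \lambda_k$ and let $V$ be the span of all Dirichlet eigenfunctions with eigenvalues at most $\lambda$. Then $V$ is $G$-invariant and $\dim V \geq k$. With the notation of \eqref{eq:sectors}, let
\begin{align*}
 L_j = \max \left\{ \ell_j : \bl \in \N_0^s,~V \cap \cX_{\bl} \neq \{0\} \right\}, \qquad j = 1, \dots, s,
\end{align*}
and
\begin{align*}
 B = \{0, \dots, L_1\} \times \dots \times \{0, \dots, L_s\}.
\end{align*}
We count the Neumann eigenfunctions with $\bl \in B$ and those with $\bl \notin B$ separately.

{\bf Step 1.} By (b), the space $V$ is contained in $\bigoplus_{\bl \in B} \cX_{\bl}$. If $n_0 \geq 1$, this sum also contains a plane wave $e_\omega$ with $|\omega|^2 = \lambda$, namely any such wave which depends on $x^0$ only. Hence (a) and Lemma~\ref{lem:planeWave}, used with $c = 0$ in the case $n_0 = 0$, give
\begin{align}\label{eq:inside}
 \sum_{\bl \in B} \dim (\ran \Pi \cap \cX_{\bl}) \geq k + \min \{n_0, 1\}.
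\end{align}

{\bf Step 2.} We show that for each $j \in \{1, \dots, s\}$ there exists $\bl^{(j)} \in \N_0^s$ with
\begin{align}\label{eq:new}
 \ell^{(j)}_j = L_j + 1 \qquad \text{and} \qquad \ran \Pi \cap \cX_{\bl^{(j)}} \neq \{0\}.
\end{align}
Write $n = n_j$, $L = L_j$ and $y = x^j$, and collect all other coordinates in $z \in \R^{d - n}$. By (b) and the definition of $L$, the space $V$ contains a non-zero function of the form
\begin{align*}
 \varphi (y, z) = (y_1 + i y_2)^L g_1 (|y|, z).
\end{align*}
It satisfies $\sq [\varphi] \leq 0$. Put $f = (\partial_{y_1} + i \partial_{y_2}) \varphi$. By the Hecke--Bochner identity there is a function $g_2$ such that
\begin{align}\label{eq:hecke}
 \hat \varphi = (\eta_1 + i \eta_2)^L g_2 (|\eta|, \zeta) \qquad \text{and} \qquad \hat f = i (\eta_1 + i \eta_2)^{L + 1} g_2 (|\eta|, \zeta).
\end{align}
Polar coordinates in $\eta$ show that \eqref{eq:balance} holds with
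\begin{align*}
 \gamma = \frac{\int_{S^{n - 1}} (\theta_1^2 + \theta_2^2)^{L + 1} \, d \theta}{\int_{S^{n - 1}} (\theta_1^2 + \theta_2^2)^L \, d \theta} > 0.
\end{align*}
Proposition~\ref{prop:mainStep} provides a function $u$ of the form \eqref{eq:multiplier} with $\sq [u] < 0$. By \eqref{eq:hecke} and the Hecke--Bochner identity,
\begin{align*}
 u (y, z) = (y_1 + i y_2)^{L + 1} g_3 (|y|, z)
\end{align*}
for some $g_3$. Thus $u |_\Omega$ belongs to the orthogonal sum of those $\cX_{\bl}$ for which $\ell_j = L + 1$. By \eqref{eq:positive} we have $\Pi (u |_\Omega) \neq 0$, and (a) yields \eqref{eq:new}.

{\bf Step 3.} The multi-indices $\bl^{(1)}, \dots, \bl^{(s)}$ lie outside $B$, but they need not be distinct. Let $\Lambda$ be the set which they form, and for $\bl \in \Lambda$ let $J (\bl) = \{ j : \bl^{(j)} = \bl \}$. The sets $J (\bl)$ form a partition of $\{1, \dots, s\}$. We apply (b) to $U = \ran \Pi$. A non-empty product of integers which are all at least $2$ is not smaller than their sum, and so \eqref{eq:dim} gives
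\begin{align*}
 \dim (\ran \Pi \cap \cX_{\bl}) \geq \prod_{j \in J (\bl)} h_{n_j} (L_j + 1) \geq \sum_{j \in J (\bl)} h_{n_j} (L_j + 1), \qquad \bl \in \Lambda.
\end{align*}
Summing over $\Lambda$ and adding \eqref{eq:inside} we arrive at
\begin{align}\label{eq:final}
 \dim \ran \Pi \geq k + \min \{n_0, 1\} + \sum_{j = 1}^s h_{n_j} (L_j + 1) \geq k + \sigma,
\end{align}
where the last step uses \eqref{eq:dim} again. By \eqref{eq:count} this means $\mu_{k + \sigma} < \lambda_k$.
\end{proof}

\begin{remark}\label{rem:sharp}
On the unit ball in $\R^3$ we have $\lambda_1 = \pi^2$, while the zeros of the derivatives of the spherical Bessel functions give
\begin{align*}
 \mu_2 = \mu_3 = \mu_4 \approx 2.082^2 \qquad \text{and} \qquad \mu_5 \approx 3.342^2 > \pi^2.
\end{align*}
Hence the shift $3$ cannot be replaced by $4$, neither in Theorem~\ref{thm:main} for $d = 3$ nor in Theorem~\ref{thm:finite}.
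\end{remark}

\begin{remark}
The first inequality in \eqref{eq:final} contains more than was claimed. Let $\Omega$ be a domain of revolution and let $L$ be the largest angular degree which occurs among the Dirichlet eigenfunctions with eigenvalues up to $\lambda_k$. Then
\begin{align*}
 \mu_{k + 1 + h_{d - 1} (L + 1)} < \lambda_k.
\end{align*}
In particular, as soon as one of these eigenfunctions is not rotationally invariant, the shift is at least $1 + h_{d - 1} (2) = d (d - 1) / 2$.
\end{remark}

\begin{remark}
The Lipschitz assumption was used only to ensure that $- \Delta_{\rm N}$ has discrete spectrum. The three theorems therefore hold, with the same proofs, for all bounded domains which have the respective symmetry and for which the embedding $H^1 (\Omega) \subset L^2 (\Omega)$ is compact.
\end{remark}

\end{document}
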